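\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fun}{\mathbb{F}_1}
\newcommand{\Pn}{\fun\langle x_1,\dots,x_n\rangle}
\newcommand{\SK}{\mathbf{SK}}
\newcommand{\sk}{\mathfrak{sk}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Freeness of Hall algebras of torsion sheaves over $\fun$]{Freeness of the Hall algebra of graded torsion sheaves on $\mathbb{A}^n_{/\fun}$, immersed skew shapes, and complexes of forests}
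\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Szczesny's Hall algebra $\SK_n$ of finite modules over the free commutative monoid on $n$ generators that admit a grading and on which the monoid acts by partial permutations. It is known to be the enveloping algebra of a Lie algebra $\sk_n$. We prove that for every $n\geq4$ this Lie algebra is free, so that $\SK_n$ is a tensor Hopf algebra. We also correct the description of its basis. The indecomposable modules are skew shapes \emph{immersed} in $\Z^n$, and those of dimension $d$ are all ordinary skew shapes exactly when $n\leq2$ or $d\leq5$. For $n\geq3$ there are $d^{(n/2-1+o(1))d}$ of them, so almost none is a skew shape. Freeness follows from a vanishing theorem for the homology of certain simplicial complexes of forests.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, for all $n\geq 4$, the Hopf algebra $\SK_n$ that Szczesny \cite{Sz} attached to torsion sheaves on affine $n$-space over $\fun$, the field of one element. For $n=1$ it is the Hopf algebra $\Lambda$ of symmetric functions. For $n\geq4$ it turns out to be a free associative algebra on primitive generators. In this introduction we recall what is known about $\SK_n$ and describe our results.

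\subsection{Hall algebras of torsion sheaves over $\fun$}

Let $\C_n$ be the category of finite pointed sets on which the free commutative monoid $\Pn$ acts by partial permutations, and which admit a $\Z^n$-grading. Geometrically, these are coherent sheaves on $\mathbb{A}^n_{/\fun}$ supported at the origin. The algebra $\SK_n$ is the Hall algebra of $\C_n$. The main theorem of \cite{Sz} (Theorem 6.0.1) makes three assertions:
\begin{enumerate}
\item $\SK_n$ is the enveloping algebra of a graded Lie algebra $\sk_n$;
\item $\sk_n$ has a basis indexed by the connected $n$-dimensional skew shapes;
\item the symmetric group $S_n$ acts on both algebras by automorphisms.
\end{enumerate}

Jun and Szczesny \cite{JSz} have since extended the construction to toric monoid schemes. They also embedded the Hall Lie algebras of two subcategories of $\C_2$ into $\mathfrak{gl}_2[t]$ and $\mathfrak{gl}_\infty[t]$. Jun and Sistko \cite{JSi} encoded quiver representations over $\fun$ as colored graphs, studied the growth of the number of indecomposables, and related $\SK_n$ to the Hall algebra of the $n$-loop quiver. To our knowledge, the isomorphism type of $\sk_n$ has not been determined for any $n\geq2$.

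\subsection{Hall algebras as free algebras}

An object $M$ of $\C_n$ has a graph, with an edge from $m$ to $x_im$ whenever $x_im\neq0$. An indecomposable $M$ is \emph{bridgeless} if this graph cannot be disconnected by removing one edge. Our main result is the following.

\begin{theorem*}[\ref{main}]
Let $n\geq4$. There is a set $X$ of isomorphism classes of indecomposable objects of $\C_n$, containing all the bridgeless ones, which freely generates $\sk_n$ as a Lie algebra and $\SK_n$ as an associative algebra.
\end{theorem*}

This strengthens assertion (1). It also yields all graded Hopf automorphisms of $\SK_n$, which strengthens (3). If the gradings are forgotten, each $\SK_n$ with $n\geq4$ is isomorphic to the Hopf algebra of \emph{noncommutative} symmetric functions.

Assertion (2) needs correction. It rests on \cite[Theorem 5.4.2]{Sz}, whose proof is carried out for $n=2$ and which is false for $n\geq3$. We have not found this pointed out elsewhere. We prove the following replacement.

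\begin{theorem*}[\ref{immersed}, \ref{threshold}, \ref{growth}]
The Lie algebra $\sk_n$ has a basis indexed by connected immersed skew shapes. Those with $d$ boxes are all skew shapes if and only if $n\leq2$ or $d\leq5$. For fixed $n\geq3$, their number $a_d$ satisfies
\[
\log a_d=\Bigl(\frac n2-1\Bigr)d\log d+O(d\log\log d),
\]
and at most $(2n)^{2d}$ of them are skew shapes.
\end{theorem*}

The closest precedent for our main result is the freeness of the Lie algebra of rooted trees. This is due to Foissy \cite{F}, and Chapoton \cite{Ch} reproved it by computing Lie algebra homology. Both proofs use the fact that any number of trees can be grafted onto any vertex. Here valences are bounded, and commutativity of the $x_i$ forbids many graftings. These restrictions matter, since $\sk_1$ and $\sk_2$ are not free.

Like Chapoton, we deduce freeness from a vanishing theorem. We filter $\sk_n$ by the first Betti number of the graph. We then rewrite the Chevalley--Eilenberg complex of the associated graded algebra as a complex of graphs, in the spirit of Kontsevich \cite{K}. This leads to simplicial complexes of forests, which are relatives of the chessboard complexes \cite{BLVZ} and their cycle-free versions \cite{VZ}. We treat them by deletion and contraction, a technique used for chessboard complexes by Ziegler \cite{Z}. The main new ingredient is a family of four classes of such complexes on which this induction can be carried out when $n\geq4$.

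\subsection{Future directions}

We do not decide whether $\sk_3$ is free, and this is the only value of $n$ left open. For $n\geq3$ the ordinary skew shapes span a proper quotient of $\SK_n$, and we make no claim that this quotient is free. It would also be interesting to describe an entire set $X$ explicitly.

\subsection{Outline}

\begin{enumerate}
\item Section \ref{sec:modules} recalls $\C_n$ and $\SK_n$, and translates modules into colored graphs.
\item Section \ref{sec:shapes} describes and counts the indecomposable modules.
\item Section \ref{sec:ports} proves the vanishing theorem for complexes of forests.
\item Section \ref{sec:free} deduces the main theorem. It does not depend on Section \ref{sec:shapes}.
\item Section \ref{sec:cor} draws consequences for automorphisms and for the Hopf dual.
\end{enumerate}

\section{Modules and their graphs}\label{sec:modules}

\subsection{The category $\C_n$}

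A \emph{module} will be a finite pointed set $(M,0)$ with commuting pointed maps $x_1,\dots,x_n\colon M\to M$. Its dimension is $|M|-1$. Direct sums are wedge sums, and the quotient $M/N$ by a submodule collapses $N$ to $0$.

A module is of \emph{type $\alpha$} if $x_im=x_im'\neq0$ implies $m=m'$. A \emph{grading} is a map $\deg\colon M\setminus\{0\}\to\Z^n$ such that $\deg(x_im)=\deg m+e_i$ whenever $x_im\neq0$, where $e_1,\dots,e_n$ is the standard basis. The objects of $\C_n$ are the type $\alpha$ modules that admit a grading. Isomorphisms are not required to preserve gradings. The $x_i$ act nilpotently on such modules, so the support condition of \cite{Sz} is automatic.

Let $\Gamma_M$ be the directed graph on $M\setminus\{0\}$ with an edge $m\to x_im$ of \emph{color} $i$ whenever $x_im\neq0$. This is the coefficient quiver of \cite{JSi}. Restating the definitions, a finite colored directed graph arises from an object of $\C_n$ exactly when the following hold.
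\begin{enumerate}
\item[(G1)] Each vertex has at most one incoming and at most one outgoing edge of each color.
\item[(G2)] If $i\neq j$ and there is a path $m\xrightarrow{i}\cdot\xrightarrow{j}m'$, then there is a path $m\xrightarrow{j}\cdot\xrightarrow{i}m'$.
\item[(G3)] Some map from the vertices to $\Z^n$ increases by $e_i$ along every edge of color $i$.
\end{enumerate}

Connectedness, cycles and bridges refer to the underlying undirected graph. A \emph{bridge} is an edge lying on no cycle. The indecomposable summands of $M$ correspond to the components of $\Gamma_M$, so the grading of an indecomposable module is unique up to translation. Submodules $N\subset M$ correspond to vertex sets closed under outgoing edges, and $\Gamma_N$ and $\Gamma_{M/N}$ are induced subgraphs of $\Gamma_M$.

\subsection{The Hall algebra}

The algebra $\SK_n$ has a $\Q$-basis $\delta_M$ indexed by the isomorphism classes in $\C_n$, and is graded by dimension. Its product is
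\[
\delta_M\star\delta_N=\sum_R\mathbf P^R_{M,N}\,\delta_R,\qquad
\mathbf P^R_{M,N}=\#\{L\subset R: L\simeq N,\ R/L\simeq M\},
\]
where $R$ runs over the isomorphism classes in $\C_n$. Viewing elements as functions on isomorphism classes, the coproduct is $\Delta(f)(M,N)=f(M\oplus N)$.

We use the following facts from \cite[Sections 4 and 5.5]{Sz}, which do not depend on the classification of indecomposables. The algebra $\SK_n$ is a graded, connected, co-commutative Hopf algebra. The $\delta_M$ with $M$ indecomposable form a basis of its Lie algebra $\sk_n$ of primitive elements, and $\SK_n\simeq\mathbb U(\sk_n)$ by the Milnor--Moore theorem. The group $S_n$ acts by permuting the colors. We write $a_d$ for the dimension of the degree $d$ part of $\sk_n$.

\section{Immersed skew shapes and torsion sheaves}\label{sec:shapes}

\subsection{Immersed skew shapes as modules}

Order $\Z^n$ coordinatewise. A \emph{skew shape} is a finite convex subposet $S\subset\Z^n$, taken up to translation. It defines a module $M_S=S\sqcup\{0\}$, in which $x_is=s+e_i$ if this point lies in $S$, and $x_is=0$ otherwise.

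\begin{definition}
An \emph{immersed skew shape} is a finite poset $P$ with a map $\deg\colon P\to\Z^n$ such that, for every $p\in P$:
\begin{enumerate}
\item[(i)] $\deg$ maps $P_{\geq p}$ isomorphically onto an order ideal of $\deg p+\Z^n_{\geq0}$;
\item[(ii)] $\deg$ is injective on $P_{\leq p}$.
\end{enumerate}
We consider these up to isomorphism and translation.
\end{definition}

Skew shapes are the special case in which $\deg$ is an order embedding. Convexity of the image then follows from (i).

\begin{proposition}\label{immersed}
Isomorphism classes of indecomposable objects of $\C_n$ correspond bijectively to connected immersed skew shapes.
\end{proposition}

\begin{proof}
Given a graded $M$, order $P=M\setminus\{0\}$ by setting $p\leq q$ if $q=x^ep$ for some $e\in\Z^n_{\geq0}$. The exponents $e$ with $x^ep\neq0$ form an order ideal. For two such exponents, $x^ep\leq x^{e'}p$ if and only if $e\leq e'$. This gives (i), and type $\alpha$ gives (ii).

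Conversely, given $P$, define $x^ep$ to be the element of $P_{\geq p}$ of degree $\deg p+e$ if there is one, and $0$ otherwise. By (i) we have $x^{e'}(x^ep)=x^{e+e'}p$, and by (ii) this module is of type $\alpha$. The two constructions are mutually inverse, and $P$ is connected exactly when $\Gamma_M$ is.
\end{proof}

\subsection{Modules that are not skew shapes}

\begin{example}\label{spiral}
Let $n\geq3$ and $d\geq6$. Consider the zigzag on $d$ vertices
\[
p_0\xrightarrow{3}p_1\xleftarrow{2}p_2\xrightarrow{1}p_3\xleftarrow{3}p_4\xrightarrow{2}p_5\xleftarrow{1}\cdots,
\]
whose directions alternate and whose colors repeat with period three. Adjacent edges have different colors, so (G1) holds. Condition (G2) is vacuous, and (G3) holds because the graph is a tree. It therefore defines an indecomposable object of $\C_n$.

Up to translation, the degrees of $p_0,\dots,p_5$ are
\[
e_2,\quad e_2+e_3,\quad e_3,\quad e_1+e_3,\quad e_1,\quad e_1+e_2 .
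\]
Thus $\deg p_5=\deg p_0+e_1$, although $x_1p_0=0$. This cannot happen in a module $M_S$.
\end{example}

\begin{theorem}\label{threshold}
Every $d$-dimensional indecomposable object of $\C_n$ is of the form $M_S$ if and only if $n\leq2$ or $d\leq5$.
\end{theorem}

\begin{proof}
Example \ref{spiral} gives one implication. For the other, let $M$ be indecomposable and not of the form $M_S$. Then there are $p,q$ with $\deg p\leq\deg q$ and $p\not\leq q$. Take a shortest path from $p$ to $q$ in $\Gamma_M$, and cut it into maximal runs of forward edges and of backward edges. There is at least one backward run.

By (G2), the colors in a run can be permuted without changing its endpoints. If two consecutive runs shared a color, we could move that color to their common endpoint. The two edges there would coincide by (G1), and the path could be shortened. So consecutive runs have no color in common. On the other hand, $\deg p\leq\deg q$ forces every color of a backward run to occur in some forward run.

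If $n\leq2$, the runs would be monochromatic with alternating colors, so no color would occur both forward and backward. Hence $n\geq3$. Moreover, for each backward run there is a forward run not adjacent to it. This is impossible with at most four runs, so the path has at least six vertices.
\end{proof}

\begin{rmk}
The direct sums of modules $M_S$ form a class closed under submodules, quotients and direct sums. By the argument of \cite[Section 4.1]{Sz}, the remaining $\delta_M$ span a Hopf ideal. The stacking product of \cite{Sz} therefore does define a Hopf algebra on skew shapes for every $n$. For $n\geq3$ it is a proper quotient of $\SK_n$.
\end{rmk}

\subsection{The number of indecomposable modules}

\begin{theorem}\label{growth}
For fixed $n\geq3$ we have $\log a_d=(\frac n2-1)d\log d+O(d\log\log d)$. There are at most $(2n)^{2d}$ connected skew shapes with $d$ boxes.
\end{theorem}

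\begin{proof}
Walking around a spanning tree encodes a connected skew shape by a lattice walk of length $2d-2$. This proves the second assertion.

For the upper bound on $a_d$, we count the objects of $\C_n$ whose nonzero elements are $1,\dots,d$. Call the number of elements not killed by $x_j$ the rank of $x_j$, and let $x_i$ have the largest rank $\rho$. Once the set of elements it kills is fixed, there are at most $d^\rho$ choices for $x_i$. Since $x_i$ is nilpotent, each other $x_j$ is determined by its values on the $d-\rho$ elements outside the image of $x_i$. At most $\min(\rho,d-\rho)$ of these values are nonzero. As
\[
\rho+(n-1)\min(\rho,d-\rho)\leq nd/2,
\]
there are at most $n2^{nd}d^{nd/2}$ such objects. By (G1), an automorphism of an indecomposable module is determined by the image of one vertex, so there are at most $d$ automorphisms. Hence $(d-1)!\,a_d\leq n2^{nd}d^{nd/2}$.

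For the lower bound, note first that $d!\,a_d$ is nondecreasing in $d$. Indeed, in an indecomposable module choose a vertex $m$ that minimizes $\sum_{j\neq1}(\deg m)_j$ and, subject to this, maximizes $(\deg m)_1$. It has no outgoing edge of color $1$ and no incoming edge of any other color. An edge of color $1$ from $m$ to a new vertex therefore preserves (G1)--(G3). The old module is recovered by deleting a vertex, so $a_{d-1}\leq d\,a_d$.

Now put $L=\lceil\log d\rceil$, $N=L^{n-1}$ and $r=\lfloor d/2N\rfloor$, with $d$ large. Let $\Gamma$ have vertices $u_z,w_z$ for $z\in\{1,\dots,L\}^{n-1}$. Give it edges $u_z\to w_z$ of color $n$, and edges $u_z\to w_{z+e_i}$ of color $i<n$ whenever $z_i<L$. It is graded by
\[
\deg u_z=\Bigl(z,-\sum z_i\Bigr),\qquad \deg w_z=\deg u_z+e_n .
\]
It has $E\geq nN(1-1/L)$ edges. Contracting the edges of color $n$ gives a grid of dimension $n-1\geq2$, so $\Gamma$ is connected and has a cycle.

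Choosing a permutation of $\{1,\dots,r\}$ for each edge gives an $r$-sheeted covering graph of $\Gamma$. It satisfies (G1)--(G3), with (G2) vacuous. For a fraction $1/r$ of the choices, the monodromy around a fixed cycle is an $r$-cycle, and then the cover is connected. Therefore
\[
d!\,a_d\geq(2Nr)!\,a_{2Nr}\geq(r!)^E/r .
\]
We have $Er\geq\frac n2d\,(1-O(1/\log d))$ and $\log r=\log d-O(\log\log d)$. Stirling's formula now completes the proof.
\end{proof}

\section{Port systems and their complexes of forests}\label{sec:ports}

This section is purely combinatorial, and we assume $n\geq4$ throughout. In the application, a block will be a module, and a port of type $+i$ or $-i$ will be a place where a new edge of color $i$ may start or end.

\subsection{Port systems}

A \emph{type} is an element $\tau\in\{\pm1,\dots,\pm n\}$. It has a sign and a color $|\tau|$. Two types are \emph{rivals} if they have opposite signs and different colors.

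\begin{definition}
A \emph{port system} $\B$ is a finite nonempty family of disjoint finite sets, called \emph{blocks}, whose elements are called \emph{ports}. Every port has a type. Every block is partitioned into \emph{sites}, and the ports in one site have distinct types.
\begin{enumerate}
\item Two ports \emph{conflict} if they lie in the same site and have rival types. A port is \emph{isolated} if it conflicts with no port.
\item A block is \emph{full} if it contains a port of every type.
\item A \emph{bond} is a pair of ports, of types $\tau$ and $-\tau$, lying in different blocks.
\item A \emph{face} is a set of pairwise disjoint bonds that uses no two conflicting ports and forms a forest on the set of blocks. Two bonds between the same two blocks count as a cycle.
\end{enumerate}
\end{definition}

The faces form a simplicial complex $K(\B)$. Let $C(\B)$ be its augmented chain complex over $\Q$, graded by the \emph{number of bonds}, so that the empty face has degree $0$. If $\B$ has $k$ blocks, we call $\B$ \emph{spherical} when the homology of $C(\B)$ vanishes outside degree $k-1$.

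\subsection{Deletion and contraction}

Let $\B-q$ be the system obtained by deleting a port $q$. For a face $F$, let $\B/F$ be obtained by merging the blocks joined by $F$, and deleting the ports used by $F$ together with all ports that conflict with them. The other ports \emph{survive}. Sites are not merged.

The faces of $\B$ containing $F$ are exactly the unions of $F$ with a face of $\B/F$. The system $\B/F$ has $k-|F|$ blocks. So if it is spherical, then $C(\B/F)$, shifted up by $|F|$, has homology only in degree $k-1$. The next two lemmas follow from this observation and the long exact homology sequence.

\begin{lemma}\label{delete}
Suppose that $\B-q$ is spherical, and that $\B/f$ is spherical for every bond $f$ containing $q$. Then $\B$ is spherical.
\end{lemma}

\begin{proof}
A face uses $q$ at most once. Hence $C(\B)/C(\B-q)$ is the direct sum of the complexes $C(\B/f)$, shifted by one.
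\end{proof}

\begin{lemma}\label{cone}
Let $e=\{p,p'\}$ be a bond whose two ports are isolated. Then $\B$ is spherical provided that the following systems are:
\begin{enumerate}
\item[(a)] $\B/f$, for every bond $f\neq e$ containing $p$;
\item[(b)] $(\B-p)/f$, for every bond $f\neq e$ containing $p'$;
\item[(c)] $(\B-p-p')/\gamma$, for every face $\gamma$ of $\B-p-p'$ that is a path between the two blocks joined by $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the subcomplexes $K(\B)\supset K_1\supset K_2\supset K_3$ defined as follows. The faces in $K_1$ have no bond other than $e$ at $p$. The faces in $K_2$ have no bond other than $e$ at $p$ or at $p'$. The faces in $K_3$ are those $F$ for which $F\cup\{e\}$ is a face. Then $K_3$ is a cone, so it is acyclic.

The relative chain complexes of $(K(\B),K_1)$ and $(K_1,K_2)$ are the direct sums of the complexes of the systems in (a) and (b) respectively, shifted by one.

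A face $F$ in $K_2\setminus K_3$ uses neither $p$ nor $p'$. Since these ports are isolated, $F\cup\{e\}$ can fail to be a face only by containing a cycle. So $K_2\setminus K_3$ consists of the faces of $\B-p-p'$ that contain a path $\gamma$ as in (c). This path is unique, and removing one of its bonds gives a face in $K_3$. The relative complex of $(K_2,K_3)$ is therefore the direct sum of the complexes of the systems in (c), shifted by $|\gamma|$.
\end{proof}

\subsection{Four classes of port systems}

A \emph{fork} is a pair of ports in one block that have the same sign and different colors.

In each class below, one or two blocks are \emph{special}. The others are \emph{ordinary} and are required to be full. Certain distinct ports of the special blocks are \emph{marked}, and no two marked ports may conflict. The symbols $\tau_1,\dots,\tau_4$ stand for any four distinct types of the same sign.
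\begin{enumerate}
\item[I.] There is one special block, and it has a marked fork.
\item[II.] There are two special blocks $U,V$. The block $U$ consists of just two marked ports, of types $\tau_1,\tau_2$. The block $V$ has marked ports of types $-\tau_1,-\tau_2,-\tau_3,-\tau_4$.
\item[III.] There are two special blocks $U,V$. The block $U$ has marked ports of types $\tau_1,\tau_2$. The block $V$ has a marked fork $J'$ of types $-\tau_1,-\tau_2$, and a marked fork $J$ of isolated ports.
\item[IV.] There are two special blocks $U,V$. The block $U$ has a marked port of type $\tau_2$. The block $V$ has a marked port of type $-\tau_2$, a marked fork $J'$ of types $\tau_3,\tau_4$, and a marked fork $J$ of isolated ports.
\end{enumerate}
No further condition is placed on the types in $J$.

Neither $\tau$ nor a rival of $\tau$ is equal to $-\tau$ or is a rival of $-\tau$. This gives the following rule.
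\begin{itemize}
\item[$(*)$] When we contract a bond from a port of type $\tau$ to a full block, that block supplies surviving ports of type $\tau$ and of every type rival to $\tau$.
\end{itemize}

\begin{lemma}\label{stable}
Let $\B$ lie in one of the four classes, and let $q$ be a port of a special block. Assume $q\notin U$ in class II, and $q\notin J$ in classes III and IV. Then for every bond $f$ containing $q$, the system $\B/f$ lies in the same class as $\B$ or in class I.
\end{lemma}

\begin{proof}
Let $\tau$ be the type of $q$, and suppose first that $f$ leads to an ordinary block. If $q$ is marked, it is the only marked port lost, and $(*)$ supplies a replacement of the same type. If $q$ is unmarked, the marked ports lost lie in the site of $q$. Their types are distinct rivals of $\tau$, so $(*)$ again supplies replacements.

The replacements all have the same sign, so they do not conflict with each other. They lie in new sites, so they do not conflict with the other marked ports. The fork $J$, if present, is untouched. Thus $\B/f$ is in the same class as $\B$.

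Suppose now that $f$ joins $U$ and $V$. We must find a surviving fork. In class II, the end of $f$ in $V$ has type $-\tau_1$ or $-\tau_2$, so the marked ports of types $-\tau_3,-\tau_4$ survive. In classes III and IV, the ports of $J$ are isolated. Hence $J'$ survives if $f$ uses a port of $J$, and $J$ survives otherwise.
\end{proof}

\begin{theorem}\label{spherical}
Every port system in one of the classes I--IV is spherical. In particular, a port system whose blocks are all full is spherical.
\end{theorem}

\begin{proof}
We treat the four classes together, by induction on the number of blocks and then on the number of ports.

If a special block has an unmarked port $q$, then $\B-q$ is in the same class as $\B$. Lemmas \ref{stable} and \ref{delete} and the induction hypothesis then show that $\B$ is spherical. We may therefore assume that all ports of the special blocks are marked. In particular, they are all isolated.

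\smallskip
\emph{Class IV.} Apply Lemma \ref{cone}, taking for $p$ the port of $V\setminus(J\cup J')$ and for $p'$ the only port of $U$. All the resulting systems have fewer blocks, so it suffices to place each of them in one of the four classes.

The systems in (a) are covered by Lemma \ref{stable}. In (b), if $f$ leads to $V$, then it ends in $J$ and $J'$ survives, which gives class I. If $f$ leads to an ordinary block, then by $(*)$ the enlarged block $U$ has ports of types $-\tau_3,-\tau_4$. Together with $J'$ and $J$, these put the system in class III, with $-\tau_3,-\tau_4$ in place of $\tau_1,\tau_2$. There are no paths as in (c), because $U$ has no port other than $p'$.

\smallskip
\emph{Class III.} Apply Lemma \ref{cone} with $p\in U$ of type $\tau_1$ and $p'\in J'$ of type $-\tau_1$. Again Lemma \ref{stable} covers (a).

In (b), the bond $f$ leads to an ordinary block, since $p$ is the only port of type $\tau_1$ in $U$. By $(*)$, the enlarged block $V$ has a new fork of types $\tau_3,\tau_4$. The fork $J$, the port of type $-\tau_2$ in $J'$, and the port of type $\tau_2$ in $U$ all survive. This gives class IV.

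For (c), we show that a fork survives in the merged block, which gives class I. Let $\gamma$ pass through the blocks $U=B_0,B_1,\dots,B_r=V$, and let $\sigma_i$ be the type of the port by which it leaves $B_{i-1}$. Then $\sigma_1=\tau_2$. For $0<i<r$, the block $B_i$ is full, and $\gamma$ uses two of its ports, of types $-\sigma_i$ and $\sigma_{i+1}$.

If $\gamma$ does not use a port of $J$, then $J$ survives. If $\sigma_i$ and $\sigma_{i+1}$ have opposite signs for some $i$, then the two ports used in $B_i$ have the same sign. Ports of that sign survive in $B_i$ in at least $n-2\geq2$ colors, and we have a fork.

It remains to consider the case in which all the $\sigma_i$ have the same sign and $\gamma$ ends at a port of $J$, which then has type $-\sigma_r$. The other port of $J$ survives, so it suffices to find a surviving port of type $-\sigma_r$. If all the $\sigma_i$ are equal, take the port of type $-\tau_2$ in $J'$. Otherwise choose $i$ with $\sigma_i\neq\sigma_{i+1}=\sigma_r$. The type $-\sigma_r$ differs from both $-\sigma_i$ and $\sigma_{i+1}$. It has the sign of the first and the color of the second, so it is a rival of neither. Hence a port of type $-\sigma_r$ survives in $B_i$.

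\smallskip
\emph{Class II.} The system lies in class III, with $J$ the fork of types $-\tau_3,-\tau_4$.

\smallskip
\emph{Class I.} If there is only one block, then the only face is empty and $\B$ is spherical. Otherwise, declare an ordinary block special and mark four suitable ports in it. This puts $\B$ in class II. The induction step for class II, with or without unmarked ports, has already been completed.

\smallskip
Finally, a system whose blocks are all full lies in class I.
\end{proof}

\section{Hopf and Lie structure of the Hall algebra}\label{sec:free}

\subsection{The filtration by cycles}

For $M$ indecomposable, let $b(M)$ be the first Betti number of $\Gamma_M$. Suppose that $M,N,R$ are indecomposable, that $N\subset R$, and that $R/N\simeq M$. If $c\geq1$ edges of $\Gamma_R$ run from $R\setminus N$ to $N$, then
\[
b(R)=b(M)+b(N)+c-1 .
\]
The spans of the $\delta_M$ with $b(M)\geq j$ therefore form a Lie algebra filtration of $\sk_n$, which is finite in each degree. Let $\g$ be the associated graded Lie algebra. It has the same basis $\delta_M$, and its bracket retains only the extensions with $c=1$.

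A bridge $e$ of $\Gamma_R$ separates it into two indecomposable modules: $R_e^-$, containing the tail of $e$, and $R_e^+$, containing its head. The second is a submodule, and the first is the corresponding quotient. These are exactly the extensions with $c=1$.

Let $\xi_M$ be the basis of the graded dual $\g^*$ that is dual to $\delta_M$. Up to an overall sign, the Chevalley--Eilenberg differential on $\bigwedge\g^*$ is thus the odd derivation $D$ given by
\begin{equation}\label{CE}
D\xi_R=\sum_{e\text{ a bridge of }\Gamma_R}\xi_{R_e^-}\wedge\xi_{R_e^+}.
\end{equation}

\subsection{Modules as faces}

The two paths in (G2) form a cycle. So a bridge never belongs to a directed path of two edges with different colors, and deleting bridges preserves (G1)--(G3). Deleting all the bridges of $\Gamma_M$ leaves a collection of bridgeless indecomposable modules, which we call the \emph{pieces} of $M$. A piece may be a single vertex.

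Fix bridgeless indecomposable modules $B_1,\dots,B_k$, with repetitions allowed. We attach to them a port system $\B$ with one block for each $B_s$ and one site for each vertex $m$. The site of $m$ contains:
\begin{itemize}
\item a port of type $+i$, if $m$ has no outgoing edge of color $i$ and no incoming edge of any other color;
\item a port of type $-i$, if $m$ has no incoming edge of color $i$ and no outgoing edge of any other color.
\end{itemize}
We regard a bond as a new edge of color $i$, directed from its port of type $+i$ to its port of type $-i$.

\begin{lemma}\label{faces}
\begin{enumerate}
\item Every block of $\B$ is full.
\item Adding a face $F$ to the graph of $\bigoplus B_s$ gives the graph of an object $M_F$ of $\C_n$, whose set of bridges is $F$.
\item Every object of $\C_n$ with pieces $B_1,\dots,B_k$ is isomorphic to some $M_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
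(1) Choose $m\in B_s$ that minimizes $\sum_{j\neq i}(\deg m)_j$ and, subject to this, maximizes $(\deg m)_i$. It carries a port of type $+i$. Exchanging the two extremes gives a port of type $-i$.

(2) Condition (G1) holds by the definition of ports and because the bonds of $F$ are disjoint. Consider a directed path of two edges with different colors. It cannot consist of one old and one new edge, by the definition of ports. It cannot consist of two new edges, since their ports at the middle vertex would conflict. So it lies in some $B_s$, and (G2) holds.

Since $F$ is a forest on the blocks, the gradings of the $B_s$ can be translated so that (G3) holds. For the same reason, the new edges are bridges. The old edges are not, because the $B_s$ are bridgeless.

(3) The bridges of such a module form a forest on its pieces. By (G1) and the observation at the start of this subsection, their ends are distinct ports, no two of which conflict.
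\end{proof}

\subsection{Vanishing of cohomology}

\begin{proposition}\label{vanishing}
If $n\geq4$, then the complex $(\bigwedge\g^*,D)$ has no cohomology in exterior degrees $\geq2$.
\end{proposition}

\begin{proof}
To a monomial $\xi_{M_1}\wedge\dots\wedge\xi_{M_l}$, attach the multiset of isomorphism classes of the pieces of $\bigoplus M_i$. By \eqref{CE}, the differential preserves this multiset. It therefore suffices to consider the direct summand $\Omega$ belonging to a fixed multiset $B_1,\dots,B_k$. Let $\B$ be its port system. We will identify $\Omega$ with a complex of coinvariants of $C(\B)$.

Let $v_1,\dots,v_k$ be the standard basis of $\Z^k$. For a bond $f$ directed from $B_s$ to $B_t$, put $v_f=v_t-v_s$. Let $F=\{f_1,\dots,f_j\}$ be a face, and let $M_1,\dots,M_{k-j}$ be the indecomposable summands of $M_F$. For each $i$, let $w_i$ be the basis vector of some piece of $M_i$. Define $\phi\colon C(\B)\to\Omega$ by
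\[
\phi(f_1\wedge\dots\wedge f_j)=\det(v_{f_1},\dots,v_{f_j},w_1,\dots,w_{k-j})\;
\xi_{M_1}\wedge\dots\wedge\xi_{M_{k-j}} .
\]
Since $F$ is a forest, the determinant is $\pm1$ and does not depend on the choice of the $w_i$. The right side is alternating in the $f_r$ and independent of the order of the $M_i$. So $\phi$ is well defined, and it is surjective by Lemma \ref{faces}.

We next compare the differentials. Suppose that $f_r$ lies in $M_i$ and runs from $B_s$ to $B_t$, and take $w_i=v_s$. Moving the column $v_{f_r}$ to the position just after $w_i$, and then replacing it by $v_t$, multiplies the determinant by $(-1)^{j-r+i}$. The result is the determinant for $F\setminus\{f_r\}$, with the two parts of $M_i$ ordered as in \eqref{CE}. The term that removes $f_r$ has sign $(-1)^{r-1}$ in the simplicial boundary $\partial$, and sign $(-1)^{i-1}$ in $D$. Hence
\[
\phi\,\partial=(-1)^jD\,\phi\qquad\text{on }C_j(\B).
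\]

The finite group $G=\operatorname{Aut}(\bigoplus B_s)$ acts on $K(\B)$. Let it act on $C(\B)$ by the induced action, multiplied by the sign of its permutation of the $k$ pieces. Then $\phi$ is $G$-invariant, so it factors through the coinvariants $C(\B)_G$. These are spanned by one oriented face from each orbit.

An isomorphism $M_F\to M_{F'}$ preserves bridges, so it is an element of $G$ taking $F$ to $F'$. The orbits whose images under $\phi$ are nonzero therefore give linearly independent monomials.

If the image of $F$ is zero, then $M_F$ has two isomorphic indecomposable summands. Say that each has $h$ pieces, and hence $h-1$ bridges. The involution exchanging them acts on the oriented face $F$ by $(-1)^h(-1)^{h-1}=-1$, so $F$ is already zero in $C(\B)_G$.

Thus $\phi$ identifies $C_j(\B)_G$ with the part of $\Omega$ of exterior degree $k-j$. By Lemma \ref{faces}(1) and Theorem \ref{spherical}, the complex $C(\B)$ has homology only for $j=k-1$. Taking coinvariants of a finite group is exact over $\Q$, so $\Omega$ has cohomology only in exterior degree $1$.
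\end{proof}

\subsection{Freeness}

\begin{theorem}\label{main}
Let $n\geq4$. There is a set $X$ of isomorphism classes of indecomposable objects of $\C_n$, containing all the bridgeless ones, such that $\sk_n$ is the free Lie algebra, and $\SK_n$ is the free associative algebra, on $\{\delta_M:M\in X\}$.
\end{theorem}

\begin{proof}
The derived algebra $[\g,\g]$ lies in the span of the $\delta_R$ for which $\Gamma_R$ has a bridge. We can therefore choose a set $X$, containing all the bridgeless classes, such that the $\delta_M$ with $M\in X$ form a basis of $\g/[\g,\g]$.

Let $\mathfrak f$ be the free Lie algebra on $X$, bigraded by dimension and by $b$. The map $\pi_0\colon\mathfrak f\to\g$ sending $M$ to $\delta_M$ is surjective, because $\g$ is positively graded by dimension. Its kernel $\mathfrak r$ lies in $[\mathfrak f,\mathfrak f]$. Hopf's formula, which follows from the five-term exact sequence \cite[Section 7.5]{W}, then reads
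\[
H_2(\g;\Q)\simeq\mathfrak r/[\mathfrak f,\mathfrak r].
\]
The graded parts of $\g$ are finite-dimensional, so Proposition \ref{vanishing} gives $H_2(\g;\Q)=0$ by duality. A nonzero homogeneous element of $\mathfrak r$ of least degree could not lie in $[\mathfrak f,\mathfrak r]$. Hence $\mathfrak r=0$, and $\pi_0$ is bijective.

Now let $\pi\colon\mathfrak f\to\sk_n$ be the Lie algebra map sending $M$ to $\delta_M$. On a bihomogeneous element, $\pi$ equals $\pi_0$ plus terms of the same dimension and larger $b$. In each degree it is thus block triangular with invertible diagonal blocks, so it is bijective. Finally, $\SK_n\simeq\mathbb U(\mathfrak f)$ is the free associative algebra on $X$.
\end{proof}

\begin{example}
By the Shirshov--Witt theorem, every subalgebra of a free Lie algebra over a field is free \cite[Chapter 2]{R}. In particular, commuting elements of a free Lie algebra are linearly dependent. So $\sk_1$, which is abelian and infinite-dimensional, is not free.

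For $n=2$, let $T$ be the single box and let $D_1,D_2$ be the two dominoes. Put $Y=\{0,e_1,e_2\}$ and $Y'=\{e_1,e_2,e_1+e_2\}$. Writing $\delta_S$ for $\delta_{M_S}$, we have
\[
[\delta_T,\delta_{D_1}]=\delta_{Y'}-\delta_Y=[\delta_T,\delta_{D_2}].
\]
Hence $\delta_T$ commutes with $\delta_{D_1}-\delta_{D_2}$, and $\sk_2$ is not free either.
\end{example}

\section{Automorphisms and Hopf duals}\label{sec:cor}

Let $n\geq4$. By Maschke's theorem, we may choose an $S_n$-stable graded complement $V=\bigoplus V_d$ to $[\sk_n,\sk_n]$ in $\sk_n$. Let $T(V)$ be the tensor Hopf algebra in which $V$ is primitive.

\begin{corollary}
\begin{enumerate}
\item There is an $S_n$-equivariant isomorphism of graded Hopf algebras $\SK_n\simeq T(V)$, and
\[
1-\sum_{d\geq1}(\dim V_d)\,t^d=\prod_{d\geq1}(1-t^d)^{a_d}.
\]
The graded dual of $\SK_n$ is the shuffle Hopf algebra on the graded dual of $V$.
\item Restriction to $V$ identifies the graded Hopf automorphisms of $\SK_n$ with the degree-preserving linear maps $V\to\sk_n$ whose projection to $V$ is invertible. In particular, they include $\prod_d GL(V_d)$.
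\item As an ungraded Hopf algebra, $\SK_n$ is isomorphic to the algebra of noncommutative symmetric functions over $\Q$. It has no Hopf subalgebra isomorphic to $\Lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
Any graded complement to the derived algebra generates $\sk_n$, and it has the same graded dimension as the span of $X$. By Theorem \ref{main} and a dimension count, it generates $\sk_n$ freely. This gives the isomorphism in (1), and hence the description of the dual. The displayed identity compares the Hilbert series of $T(V)$ with the one given by the Poincar\'e--Birkhoff--Witt theorem.

Hopf automorphisms of $\mathbb U(\sk_n)$ are the same as Lie automorphisms of $\sk_n$. A degree-preserving linear map $V\to\sk_n$ extends uniquely to a Lie endomorphism. By the previous paragraph, this extension is invertible exactly when the image of $V$ is again a complement to the derived algebra. This proves (2).

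The set $X$ is countably infinite, since it contains all $2\times\ell$ rectangles with $\ell\geq2$. Over $\Q$, the noncommutative symmetric functions also form a free associative algebra on countably infinitely many primitive generators \cite{G}. Finally, the primitive elements of $\Lambda$ form an infinite-dimensional abelian Lie algebra, which cannot embed in a free one. This proves (3).
\end{proof}

\begin{example}
We have $a_1=1$, $a_2=n$ and $a_3=n+2\binom n2=n^2$. For $n\geq4$, the numbers of free generators of $\SK_n$ in degrees $1,2,3$ are therefore $1$, $n$ and $n^2-n$.
\end{example}

\end{document}
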